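\documentclass[12pt,letterpaper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prp}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\opC}{\mathbb{C}}
\newcommand{\opQ}{\mathbb{Q}}
\newcommand{\opZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\FP}{\mathrm{FP}}
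\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Spherical structures up to Morita equivalence and central charges on the Witt group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Zheng recently found a fusion category with no pivotal structure, and Lin, Wang and Zheng traced this failure to the central charge of its Drinfeld centre.
We prove the converse to their obstruction: a fusion category is Morita equivalent to a pivotal (resp.\ spherical) one if and only if its centre has a pivotal (resp.\ spherical) structure of multiplicative central charge $1$.
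It follows that the Witt class of a modular category splits into exactly four ribbon Witt classes.
As a tool we introduce Gauss sums of a braided fusion category whose definition needs no pivotal structure.
Their phases extend the central charge and the higher central charges from the pseudo-unitary subgroup to the entire Witt group.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A \textit{pivotal structure} on a fusion category $\mcF$ identifies each object with its double dual, compatibly with tensor products.
It provides left and right traces, and is called \textit{spherical} if they agree.
Spherical fusion categories are the input of the Turaev--Viro--Barrett--Westbury state sum~\cite{BW}, and their Drinfeld centres are modular fusion categories (MFCs)~\cite{Mu}.
Etingof, Nikshych and Ostrik conjectured that every fusion category has a pivotal structure \cite[Conj.\,2.8]{ENO1}.
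This was disproved by Lin and Zheng~\cite{LZ}, and a pivotal fusion category with no spherical structure was then given in~\cite{LWZ}.

Many constructions depend on $\mcF$ only through its Morita class, or equivalently through the centre $\mcZ(\mcF)$.
The counterexamples therefore raise the problem of deciding which Morita classes contain a pivotal or a spherical category.
In this paper we solve it in terms of the centre.
All categories are over $\opC$.

\subsubsection*{Pivotal structures up to Morita equivalence}
A pivotal structure on a non-degenerate braided fusion category $\mcC$ is the same as a twist $\theta$.
It has a (multiplicative) \textit{central charge}
\begin{equation}
\label{eq:xi}
\xi(\mcC,\theta) := \frac{1}{\sqrt{\dim\mcC}}\sum_{X\in\Irr\mcC} |X|^2\,\theta_X \, ,
\end{equation}
where $|X|^2>0$ is the squared norm of $X$.
A pivotal structure on $\mcF$ induces one on $\mcZ(\mcF)$, whose central charge is $1$.
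This is due to M\"uger~\cite{Mu} in the spherical case and to Lin, Wang and Zheng \cite[Thm.\,1.1]{LWZ} in general.
It explains the example of~\cite{LZ}, whose centre has a unique pivotal structure, of central charge $-1$.
Our first result says that there is no further obstruction (see Theorem~\ref{thm:lagrangian} and Section~\ref{subsec:Morita}):

\begin{thm}
\label{thm:intro_Morita}
A fusion category $\mcF$ is Morita equivalent to a pivotal (resp.\ spherical) fusion category if and only if $\mcZ(\mcF)$ has a pivotal (resp.\ spherical) structure of central charge $1$.
Moreover, every such structure is induced from a pivotal (resp.\ spherical) fusion category in the Morita class of $\mcF$.
\end{thm}

The proof is constructive.
A pivotal structure descends from $\mcZ(\mcF)$ to $\mcF$ exactly when its twist is trivial on the canonical Lagrangian algebra $L$.
In general the twist is an automorphism of $L$.
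Condensing its fixed subalgebra gives a pointed category with the same central charge, where the problem becomes one about quadratic forms on finite abelian groups.
A solution there is then carried back to $\mcZ(\mcF)$.

\subsubsection*{Central charges without pivotal structures}
The Witt group $\mcW$ of~\cite{DMNO} consists of non-degenerate braided fusion categories modulo Drinfeld centres.
On the subgroup $\mcW_{\mathrm{un}}$ of pseudo-unitary classes the central charge is a homomorphism \cite[Lem.\,5.27]{DMNO}, and so are the higher central charges of Ng, Schopieray and Wang~\cite{NSW}, see also~\cite{NRWZ}.
These definitions use the positive spherical structure.
They cannot be applied to all of $\mcW$: a spherical structure is not known to exist in general, and by~\cite{LWZ} the central charge is not a Witt invariant even when that structure exists and is unique.

We show that a modified Gauss sum avoids both difficulties.
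The figure-eight diagram coloured by a simple object $X$ can be evaluated in any braided fusion category.
Its value has the form $|X|\,\vartheta_X$ with $\vartheta_X$ a root of unity.
For $\sigma\in\Gal(\overline{\opQ}/\opQ)$ put
\begin{equation}
\label{eq:G}
G_\sigma(\mcC) := \sum_{X\in\Irr\mcC} \FPdim(X)\, |X|\, \sigma(\vartheta_X) \, .
\end{equation}
Writing $\mu_\infty$ for the group of roots of unity, we prove (see Section~\ref{subsec:higher}):

\begin{thm}
\label{thm:intro_charges}
If $\mcC$ is non-degenerate, then $G_\sigma(\mcC)\neq0$.
The phase $\gamma_\sigma(\mcC):=G_\sigma(\mcC)/|G_\sigma(\mcC)|$ defines a group homomorphism
\[
\gamma_\sigma\colon\mcW\to\mu_\infty \, .
\]
On $\mcW_{\mathrm{un}}$ these homomorphisms are the central charge (for $\sigma=1$) and the higher central charges.
If $(\mcC,\theta)$ is a MFC, then
\begin{equation}
\label{eq:gamma_xi}
\xi(\mcC,\theta)=\gamma_1(\mcC)\cdot\theta_{X_\FP} \, ,
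\end{equation}
where $X_\FP$ is the simple object whose normalised row in the $S$-matrix is the Frobenius--Perron dimension.
\end{thm}

The object $X_\FP$ has been used before, e.g.\ in~\cite{ENO1,LR}.
The correction by its twist in~\eqref{eq:gamma_xi} is similar to the one defining the effective central charge of a non-unitary conformal field theory.

\subsubsection*{Ribbon Witt equivalence}
Call two MFCs $\mcC$, $\mcD$ \textit{ribbon Witt equivalent} if there is a spherical fusion category $\mcS$ and a ribbon equivalence $\mcC\boxtimes\mcD^\rev\simeq\mcZ(\mcS)$.
Ordinary Witt equivalence asks only for a braided equivalence with the centre of some fusion category.
The two relations compare as follows (see Section~\ref{subsec:Witt}):

\begin{thm}
\label{thm:intro_Witt}
Two MFCs are ribbon Witt equivalent if and only if they are Witt equivalent and have the same central charge.
The ribbon Witt classes form a group $\mcW_{\mathrm{rib}}$, and there is an exact sequence
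\[
0\to\opZ/4\to\mcW_{\mathrm{rib}}\to\mcW \, .
\]
\end{thm}

\subsubsection*{Some corollaries}
If $\mcZ(\mcF)$ has a spherical structure, its modular data decide whether $\mcF$ is Morita equivalent to a pivotal or a spherical category (Corollary~\ref{cor:modular_data}).
In this case $\mcF^{\boxtimes4}$ is always Morita equivalent to a spherical category (Corollary~\ref{cor:powers}).
For the example of~\cite{LZ} the second power suffices.

We do not decide whether every \textit{braided} fusion category has a pivotal or spherical structure (cf.~\cite{LR}), and none of our results assumes this.

\medskip

The paper is structured as follows.
Section~\ref{sec:preliminaries} states the known results that we use.
Section~\ref{sec:descent} gives the criterion for a pivotal structure to descend from the centre.
Section~\ref{sec:Gauss} introduces the Gauss element and proves Theorem~\ref{thm:intro_charges}.
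In Section~\ref{sec:lagrangian} we construct Lagrangian algebras with trivial twist, and in Section~\ref{sec:consequences} we deduce Theorems~\ref{thm:intro_Morita} and~\ref{thm:intro_Witt}.

\section{Preliminaries}
\label{sec:preliminaries}
Our general reference is~\cite{EGNO}.
Associators and unitors are suppressed.

\subsection{Fusion categories}
\label{subsec:fusion}
Let $\mcF$ be a fusion category.
We write $\Irr\mcF$ for its set of simple objects up to isomorphism and $K(\mcF)$ for its complexified Grothendieck ring, which is semisimple.
A \textit{character} is a unital algebra homomorphism $K(\mcF)\to\opC$.
The duality morphisms are $\ev_X\colon X^*\otimes X\to\one$ and $\coev_X\colon\one\to X\otimes X^*$.
For $f\colon X\to X^{**}$ we put $\Tr f:=\ev_{X^*}\circ(f\otimes\id)\circ\coev_X$.

\begin{itemize}
\item
The squared norm of a simple object $X$ is $|X|^2:=\Tr(f)\Tr((f^{-1})^*)$, for any isomorphism $f\colon X\to X^{**}$.
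It is a totally positive algebraic number \cite[Thm.\,2.3]{ENO1}, and $|X|$ denotes its positive square root.
One sets $\dim\mcF:=\sum_{X\in\Irr\mcF}|X|^2$.

\item
For a pivotal structure $j$, the dimensions $d_X:=\Tr j_X$ define a character $d$.
For simple $X$ one has $d_{X^*}=\overline{d_X}$ and $d_Xd_{X^*}=|X|^2$ \cite[Prop.\,2.9]{ENO1}.
Hence $j$ is spherical if and only if all $d_X$ are real.

\item
The \textit{sphericalisation} $\widehat\mcF$ is the equivariantisation of $\mcF$ by the $\opZ/2$-action generated by the double dual, see \cite[Rem.\,3.1, Prop.\,5.14]{ENO1} and \cite[Sec.\,5.1]{Os2}.
It is a spherical fusion category of dimension $2\dim\mcF$, with a forgetful tensor functor $\Pi\colon\widehat\mcF\to\mcF$.
The sign representation gives an invertible object $J$ with $J^{\otimes2}\cong\one$, $\Pi J\cong\one$ and $d_J=-1$.
Each simple $X\in\mcF$ has exactly two simple lifts, $\widehat X$ and $J\otimes\widehat X$.
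A braiding on $\mcF$ lifts to $\widehat\mcF$ so that $\Pi$ is braided, and $J$ is then transparent.

\item
The \textit{centre} $\mcZ(\mcF)$ consists of objects $Z$ with a half-braiding $\beta_X\colon Z\otimes X\to X\otimes Z$.
Let $U\colon\mcZ(\mcF)\to\mcF$ be the forgetful functor and $I$ its right adjoint.
The braiding is $c_{Z,Z'}=\beta_{UZ'}$.
It is non-degenerate \cite[Cor.\,3.9]{DGNO}, and by \cite[Thm.\,2.15, Prop.\,5.4]{ENO1}
\begin{equation}
\label{eq:UI}
\dim\mcZ(\mcF)=(\dim\mcF)^2 \, ,\qquad
UI(X)\cong\bigoplus_{Y\in\Irr\mcF}Y\otimes X\otimes Y^* \, .
\end{equation}
Two fusion categories are Morita equivalent if and only if their centres are braided equivalent \cite[Thm.\,3.1]{ENO2}.
\end{itemize}

\subsection{Twists}
\label{subsec:twists}
Let $\mcC$ be a braided fusion category, and $\mcC^\rev$ the same category with the reversed braiding.
The following facts can be found in \cite[Ch.\,8]{EGNO}.

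\begin{itemize}
\item
The Drinfeld isomorphism $u_X\colon X\to X^{**}$ and its trace are
\begin{equation}
\label{eq:Drinfeld}
\begin{aligned}
u_X&=(\ev_X\otimes\id)\circ(c_{X,X^*}\otimes\id)\circ(\id\otimes\coev_{X^*}) \, ,\\
\Tr u_X&=\ev_X\circ\, c_{X,X^*}\circ\coev_X \, .
\end{aligned}
\end{equation}

\item
A \textit{twist} is a natural automorphism $\theta$ of the identity functor such that
$\theta_{X\otimes Y}=c_{Y,X}\circ c_{X,Y}\circ(\theta_X\otimes\theta_Y)$.
For simple $X$ we treat $\theta_X$ as a scalar.
The assignment $\theta\mapsto j=u\circ\theta$ is a bijection from twists to pivotal structures.
Spherical structures correspond to \textit{ribbon} twists, i.e.\ those with $\theta_{X^*}=\theta_X$ for all simple $X$.
The same pivotal structure $j$ corresponds to the twist $\theta^\rev_X=\theta_{X^*}^{-1}$ on $\mcC^\rev$.

\item
Let $\theta$ be a ribbon twist.
The scalars $\theta_X$ are roots of unity by Vafa's theorem.
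With $S_{XY}:=\tr(c_{Y,X}\circ c_{X,Y})$ one has $S_{XY^*}=\overline{S_{XY}}$.
For each simple $Y$ the map $\varphi_Y\colon X\mapsto S_{XY}/d_Y$ is a character, and
\begin{equation}
\label{eq:STS}
\sum_{X\in\Irr\mcC}d_X\theta_X\,\varphi_Y(X)=\theta_Y^{-1}\sum_{X\in\Irr\mcC}d_X^2\theta_X \, .
\end{equation}

\item
If $\mcC$ is non-degenerate, there is a braided equivalence $\mcC\boxtimes\mcC^\rev\simeq\mcZ(\mcC)$, under which $U$ becomes the tensor product.

\item
A \textit{MFC} is a non-degenerate $\mcC$ with a ribbon twist.
For a MFC, $Y\mapsto\varphi_Y$ is a bijection from $\Irr\mcC$ to the characters of $K(\mcC)$.
In particular $\FPdim=\varphi_{X_\FP}$ for a unique $X_\FP$.
The group of invertible objects is isomorphic to that of tensor automorphisms of the identity, with $g$ acting on a simple $X$ by $\varphi_g(X)/d_X$.
\end{itemize}

\subsection{\'Etale algebras}
\label{subsec:etale}
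An algebra in a braided fusion category $\mcC$ is \textit{\'etale} if it is commutative and separable, and \textit{connected} if it contains $\one$ exactly once.
We use the following results from \cite[Sec.\,2--5]{DMNO}.
Here $\mcC$ is non-degenerate and $B\in\mcC$ is connected \'etale.

\begin{enumerate}[label=(E\arabic*)]
\item
\label{E:semisimple}
An algebra in $\mcC$ is separable if and only if its category of modules is semisimple.
The category $\mcC_B$ of right $B$-modules is fusion; in particular $B$ is a simple module over itself.
The dual of $M\in\mcC_B$ has underlying object $M^*$.

\item
\label{E:local}
The category $\mcC_B^\circ$ of local modules is a non-degenerate braided fusion category.
Its connected \'etale algebras are the connected \'etale algebras $A\in\mcC$ containing $B$ as a subalgebra, and $(\mcC_B^\circ)_A^\circ\simeq\mcC_A^\circ$.

\item
\label{E:Lagrangian}
A connected \'etale algebra $L$ is \textit{Lagrangian} if $\mcC_L^\circ\simeq\Vect$.
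For each fusion category $\mcF$, the algebra $I(\one)\in\mcZ(\mcF)$ is Lagrangian and $\FPdim I(\one)=\FPdim\mcF$.
Conversely, for each Lagrangian algebra $L\in\mcC$ there are a fusion category $\mcF$ and a braided equivalence $\mcC\simeq\mcZ(\mcF)$ taking $L$ to $I(\one)$.

\item
\label{E:wall}
The category $\mcC\boxtimes(\mcC_B^\circ)^\rev$ is equivalent to the centre of $\mcC_B$, with forgetful functor $X\boxtimes M\mapsto X\otimes M$.
It therefore has a Lagrangian algebra in which a simple object $X\boxtimes M$ has multiplicity $\dim\Hom_\mcC(X,M^*)$.

\item
\label{E:Witt}
Non-degenerate categories $\mcC$, $\mcD$ have the same class in $\mcW$ if and only if $\mcC\boxtimes\mcD^\rev$ is braided equivalent to a centre.
The product in $\mcW$ is induced by $\boxtimes$.
\end{enumerate}

\section{Descent of pivotal structures}
\label{sec:descent}
A pivotal structure $p$ on $\mcF$ \textit{induces} the pivotal structure $j$ on $\mcZ(\mcF)$ given by $Uj_Z=p_{UZ}$.
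The following criterion is well known for ribbon twists, cf.~\cite[Sec.\,1]{KO}.
We need it for all twists, and so give a direct proof.

\begin{prp}
\label{prp:descent}
Let $\mcF$ be a fusion category, $L=I(\one)$, and $j=u\circ\theta$ a pivotal structure on $\mcZ(\mcF)$.
Then $j$ is induced by a pivotal structure $p$ on $\mcF$ if and only if $\theta_L=\id_L$.
In this case $p$ is spherical if and only if $j$ is.
\end{prp}

\begin{proof}
We identify $\one^*$ with $\one$ and take duals in $\mcZ(\mcF)$ to be those of $\mcF$.
Let $\varepsilon\colon UL\to\one$ be the counit of the adjunction.
The half-braiding $\beta$ of $L$ is natural with respect to the morphism $\varepsilon^*\colon\one\to UL^*$ of $\mcF$.
So~\eqref{eq:Drinfeld} gives
\[
\varepsilon^{**}\circ Uu_L
=\ev_{UL}\circ\,\beta_{UL^*}\circ(\id\otimes\varepsilon^*)
=\ev_{UL}\circ\,(\varepsilon^*\otimes\id)
=\varepsilon \, .
\]
Hence $\varepsilon^{**}\circ Uj_L=\varepsilon\circ U\theta_L$, and by adjunction
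\begin{equation}
\label{eq:descent}
\theta_L=\id_L \quad\Longleftrightarrow\quad \varepsilon^{**}\circ Uj_L=\varepsilon \, .
\end{equation}
If $j$ is induced by $p$, the right-hand side holds by naturality of $p$.

Conversely, assume $\theta_L=\id_L$.
By adjunction and rigidity, every morphism $f\colon UZ\to UZ'$ in $\mcF$ equals $(\id\otimes\varepsilon)\circ Ug$ for some $g\colon Z\to Z'\otimes L$ in $\mcZ(\mcF)$.
Since $j$ is natural and monoidal, \eqref{eq:descent} yields
\[
f^{**}\circ Uj_Z
=(\id\otimes\varepsilon^{**})\circ(Uj_{Z'}\otimes Uj_L)\circ Ug
=(Uj_{Z'}\otimes\varepsilon)\circ Ug
=Uj_{Z'}\circ f \, .
\]
Thus $p_{UZ}:=Uj_Z$ is a well-defined monoidal natural isomorphism on the full subcategory of $\mcF$ with objects $UZ$.
By~\eqref{eq:UI} every object of $\mcF$ is a direct summand of such an object.
So $p$ extends uniquely to a natural isomorphism on $\mcF$, and the extension is monoidal by naturality.

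If $p$ is spherical, so is $j$.
If $j$ is spherical, then $d_{I(X)}$ is real for all $X\in\mcF$.
By~\eqref{eq:UI} one has $d_{I(X)}=\dim\mcF\cdot d_X$, so $d_X$ is real and $p$ is spherical.
\end{proof}

\section{Gauss sums without pivotal structures}
\label{sec:Gauss}
In this section we attach to each braided fusion category an element of its Grothendieck algebra.
The sums~\eqref{eq:xi} and~\eqref{eq:G} will both be expressed through its character values.

\subsection{The Gauss element}

\begin{defn}
Let $\mcC$ be a braided fusion category.
For $X\in\mcC$ put
\[
t(X):=\ev_X\circ\, c_{X^*,X}^{-1}\circ\coev_X\in\opC \, .
\]
The \textit{Gauss element} of $\mcC$ is $\omega_\mcC:=\sum_{X\in\Irr\mcC}t(X)\,[X]\in K(\mcC)$.
\end{defn}

The number $t(X)$ does not depend on the choice of a dual.
It is additive in $X$, multiplicative under $\boxtimes$, and preserved by braided tensor functors.
Additivity and Frobenius reciprocity give
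\begin{equation}
\label{eq:mult}
\omega_\mcC\cdot[Y]=\sum_{Z\in\Irr\mcC}t(Z\otimes Y^*)\,[Z] \, .
\end{equation}

\begin{lem}
\label{lem:t}
Let $X\in\mcC$ be simple.
\begin{enumerate}[i)]
\item
$t(X)=|X|\,\vartheta_X$ for a root of unity $\vartheta_X$.
Reversing the braiding replaces $t(X)$ by $\overline{t(X)}$.
\item
For any twist $\theta$ with dimensions $d$, the scalar $\theta_X$ is a root of unity and $t(X)=d_{X^*}\theta_X$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t^\rev$ for the function $t$ of $\mcC^\rev$.
By~\eqref{eq:Drinfeld}, for any twist $\theta$ one has
\begin{equation}
\label{eq:trev}
t^\rev(X)=\Tr u_X=d_X\theta_X^{-1} \, .
\end{equation}
If $\theta$ is ribbon, applying this to $(\mcC^\rev,\theta^\rev)$ also gives $t(X)=d_X\theta_X$.
We use these two formulas for a lift $\widehat X$ to the ribbon category $\widehat\mcC$.
Its dimension is $\pm|X|$ and its twist is a root of unity, which proves~i).

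An arbitrary twist of $\mcC$ pulls back to a twist of $\widehat\mcC$.
This differs from the ribbon twist of $\widehat\mcC$ by a tensor automorphism of the identity, and these form a finite group.
Hence $\theta_X$ is a root of unity, and the complex conjugate of~\eqref{eq:trev} is the formula in~ii).
\end{proof}

In particular, in a ribbon category $t(V)=\tr\theta_V$ for every object $V$.
For simple $Y$, $Z$ this gives
\begin{equation}
\label{eq:tS}
t(Z\otimes Y)=\theta_Y\theta_Z\,S_{ZY} \, .
\end{equation}

\subsection{Drinfeld centres}

\begin{prp}
\label{prp:centre}
Let $\mcF$ be any fusion category and $\omega=\omega_{\mcZ(\mcF)}$.
\begin{enumerate}[i)]
\item
$U(\omega)=\dim\mcF\cdot[\one]$ in $K(\mcF)$.
\item
For every character $\varphi$ of $K(\mcZ(\mcF))$, the number $\varphi(\omega)/\dim\mcF$ is a root of unity.
\item
$\vartheta_Z=\pm1$ for every simple summand $Z$ of $I(\one)$.
\end{enumerate}
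\end{prp}

\begin{proof}
We compare $\mcZ(\mcF)$ with the MFC $\mcZ(\widehat\mcF)$.
Denote the Gauss element of the latter by $\widehat\omega$, its forgetful functor by $\widehat U$, and the adjoint by $\widehat I$.
For a simple object $X$ of a spherical fusion category $\mcS$ one has $\tr\theta_{I(X)}=\delta_{X,\one}\dim\mcS$.
This is the case $n=1$ of the indicator formula \cite[Thm.\,4.1]{NS}.
Therefore
\begin{equation}
\label{eq:spherical_case}
\widehat U(\widehat\omega)
=\sum_{X\in\Irr\widehat\mcF}t(\widehat I X)\,[X]
=2\dim\mcF\cdot[\one] \, .
\end{equation}

As $\widehat\mcF$ is an equivariantisation, $J$ has a canonical half-braiding with $c_{J,J}=\id$.
The algebra $A=\one\oplus J$ is connected \'etale in $\mcZ(\widehat\mcF)$, and $\widehat\mcF_A\simeq\mcF$, with $\Pi$ as the free module functor.
By \cite{Sc} and \cite[Thm.\,3.20]{DMNO} there is a braided equivalence $\mcZ(\widehat\mcF)_A^\circ\simeq\mcZ(\mcF)$ compatible with the forgetful functors.

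Since $d_J=-1$, tensoring with $J$ fixes no simple object of $\mcZ(\widehat\mcF)$.
So the simple $A$-modules are the free modules $W\otimes A$, one for each pair $\{W,J\otimes W\}$ of simple objects.
Such a module is local if and only if the double braiding $m_W\in\{\pm1\}$ of $J$ and $W$ is $1$.
Let $\mcE\subseteq\mcZ(\widehat\mcF)$ be the centraliser of $J$.
We obtain a braided tensor functor
\[
\pi\colon\mcE\to\mcZ(\mcF) \, ,\qquad U\circ\pi\cong\Pi\circ\widehat U \, ,\qquad \pi J\cong\one \, ,
\]
which induces a two-to-one surjection on simple objects.

From $c_{J,J}=\id$ and $d_J=-1$ one gets $\theta_J=-1$.
Hence
\[
t(J\otimes W)=(-d_W)(-m_W\theta_W)=m_W\,t(W) \, .
\]
Collecting the simple objects with $m_W=-1$ in pairs, we can write
\begin{equation}
\label{eq:split}
\widehat\omega=\omega_\mcE+([\one]-[J])\,y \, ,\qquad \pi(\omega_\mcE)=2\omega \, ,
\end{equation}
for some $y\in K(\mcZ(\widehat\mcF))$.

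i) Apply $\Pi\circ\widehat U$ to~\eqref{eq:split}.
The second summand vanishes, and~\eqref{eq:spherical_case} gives $2U(\omega)=2\dim\mcF\cdot[\one]$.

ii) The character $\varphi\circ\pi$ of $K(\mcE)$ extends to the commutative semisimple algebra $K(\mcZ(\widehat\mcF))$.
The extension is $\varphi_Y$ for some simple $Y$, and $\varphi_Y(J)=1$.
By~\eqref{eq:split}, \eqref{eq:STS} and~\eqref{eq:spherical_case},
\[
2\varphi(\omega)=\varphi_Y(\widehat\omega)=\theta_Y^{-1}\,d(\widehat\omega)=2\,\theta_Y^{-1}\dim\mcF \, .
\]

iii) Write $Z=\pi W$ with $W$ simple.
As $UZ$ contains $\one$, the object $\widehat UW$ contains $\one$ or $J$.
Replacing $W$ by $J\otimes W$ if needed, we may assume that it contains $\one$.
Then $W$ is a summand of $\widehat I(\one)$, so $\theta_W=1$ by Proposition~\ref{prp:descent}.
Thus $t(Z)=d_W$ is real.
\end{proof}

A similar cancellation by an invertible object is used in the proof of \cite[Thm.\,1.1]{LWZ}.
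Part~i) recovers the obstruction found there, in the following form.

\begin{cor}
\label{cor:necessary}
Let $\mcC$ be a non-degenerate braided fusion category with a twist $\theta$.
If $\theta_L=\id_L$ for some Lagrangian algebra $L\in\mcC$, then $\xi(\mcC,\theta)=1$.
\end{cor}

\begin{proof}
By~\ref{E:Lagrangian} and Proposition~\ref{prp:descent} we may take $\mcC=\mcZ(\mcF)$, with the pivotal structure induced from $\mcF$.
Apply the dimension character of $\mcF$ to Proposition~\ref{prp:centre}\,i).
By Lemma~\ref{lem:t}\,ii) the result is $\sum_Zd_Zd_{Z^*}\theta_Z=\dim\mcF=\sqrt{\dim\mcC}$.
\end{proof}

\subsection{Central charges on the Witt group}
\label{subsec:higher}
In this section $\mcC$ is a non-degenerate braided fusion category of rank $r$.
We write $\omega=\omega_\mcC$ and $\overline\omega=\omega_{\mcC^\rev}$.
For each $X\in\Irr\mcC$ fix a simple lift $\widehat X\in\widehat\mcC$.

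\begin{prp}
\label{prp:root}
One has $\omega\,\overline\omega=\dim\mcC\cdot[\one]$.
For every character $\varphi$ of $K(\mcC)$, the number $\varphi(\omega)/\sqrt{\dim\mcC}$ is a root of unity.
\end{prp}

\begin{proof}
The Gauss element of $\mcZ(\mcC)\simeq\mcC\boxtimes\mcC^\rev$ is $\omega\otimes\overline\omega$.
So the first claim is Proposition~\ref{prp:centre}\,i).
By part~ii) of the same proposition, for any two characters $\varphi$, $\varphi'$ the number
\begin{equation}
\label{eq:ratio}
\frac{\varphi(\omega)}{\varphi'(\omega)}=\frac{\varphi(\omega)\,\varphi'(\overline\omega)}{\dim\mcC}
\end{equation}
is a root of unity.

Let $N$ be the matrix of multiplication by $\omega$ in the basis $\Irr\mcC$.
By~\eqref{eq:mult} it has entries $N_{ZY}=t(Z\otimes Y^*)$, and by the first claim $N\overline N=\dim\mcC\cdot\id$.
Using~\eqref{eq:tS} in $\widehat\mcC$ we get
\[
\overline{N_{ZY}}
=\theta_{\widehat Y}^{-1}\theta_{\widehat Z}^{-1}\,S_{\widehat Z\widehat Y}
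=\theta_{\widehat Y}^{-2}\theta_{\widehat Z}^{-2}\,N_{ZY^*} \, .
\]
Thus $\det\overline N/\det N$ is a root of unity, and so is $(\det N)^2/(\dim\mcC)^r$.
Now $\det N$ is the product of the $r$ character values of $\omega$.
Together with~\eqref{eq:ratio} this shows that $\varphi(\omega)^{2r}/(\dim\mcC)^r$ is a root of unity.
\end{proof}

Let $\sigma\in\Gal(\overline\opQ/\opQ)$ act on elements of $K(\mcC)$ with algebraic coefficients by acting on these coefficients.
Put
\[
\omega_\sigma:=\sum_{X\in\Irr\mcC}|X|\,\sigma(\vartheta_X)\,[X] \, ,
\qquad\text{so that}\qquad
G_\sigma(\mcC)=\FPdim(\omega_\sigma) \, .
\]
The next lemma adapts the Galois argument of~\cite{NSW} to our setting.

\begin{lem}
\label{lem:Galois}
There is a simple object $Y\in\mcC$ such that
$\omega_\sigma=\sigma\big(\omega/t(Y)\big)\cdot[Y^*]$.
\end{lem}

\begin{proof}
The algebra $K(\widehat\mcC)/([\one]+[J])$ has dimension $r$.
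So at most $r$ characters of $K(\widehat\mcC)$ take the value $-1$ on $J$.
As $J$ is transparent, the $r$ characters $\varphi_{\widehat Y}$, $Y\in\Irr\mcC$, all take this value.
They are distinct: the matrix $(t(Z\otimes Y))_{Z,Y}$ is invertible by Proposition~\ref{prp:root} and~\eqref{eq:mult}, and hence so is $(S_{\widehat Z\widehat Y})_{Z,Y}$ by~\eqref{eq:tS}.
The character $[V]\mapsto\sigma^{-1}(d_V)$ of $K(\widehat\mcC)$ also takes the value $-1$ on $J$, so it equals $\varphi_{\widehat Y}$ for some $Y$.

For $Z\in\Irr\mcC$ one has $(d_{\widehat Z},\theta_{\widehat Z})=\pm(|Z|,\vartheta_Z)$.
Therefore
\[
\sigma^{-1}\big(|Z|\,\sigma(\vartheta_Z)\big)
=\sigma^{-1}(d_{\widehat Z})\,\theta_{\widehat Z}
=\frac{S_{\widehat Z\widehat Y}\,\theta_{\widehat Z}}{d_{\widehat Y}}
=\frac{t(Z\otimes Y)}{t(Y)} \, .
\]
By~\eqref{eq:mult} the right-hand side is the coefficient of $[Z]$ in $\omega\cdot[Y^*]/t(Y)$.
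\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_charges}]
Let $\varphi$ be the character $[X]\mapsto\sigma^{-1}(\FPdim X)$ of $K(\mcC)$.
Lemma~\ref{lem:Galois} gives
\[
G_\sigma(\mcC)=\FPdim(Y)\cdot\sigma\big(\varphi(\omega)/t(Y)\big) \, .
\]
By Proposition~\ref{prp:root} and Lemma~\ref{lem:t}, the quotient $\varphi(\omega)/t(Y)$ is a root of unity times $\sqrt{\dim\mcC}/|Y|$, which is non-zero and totally real.
So $G_\sigma(\mcC)\neq0$ and $\gamma_\sigma(\mcC)\in\mu_\infty$.

The definition shows that $\gamma_\sigma$ is multiplicative under $\boxtimes$ and that $\gamma_\sigma(\mcC^\rev)=\gamma_\sigma(\mcC)^{-1}$.
By~\ref{E:Witt}, it descends to $\mcW$ once we show $G_\sigma(\mcC)>0$ for $\mcC=\mcZ(\mcF)$.
In this case Lemma~\ref{lem:Galois} and Proposition~\ref{prp:centre}\,i) give
\[
U(\omega_\sigma)=\lambda\,[UY^*]\qquad\text{for some }\lambda\in\opC \, .
\]
Only the summands of $I(\one)$ contribute to the coefficient of $[\one]$ in $U(\omega_\sigma)$.
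By Proposition~\ref{prp:centre}\,iii) they have the same coefficients in $\omega_\sigma$ as in $\omega$.
Hence $\lambda\cdot\dim\Hom(UY^*,\one)=\dim\mcF$.
It follows that $\lambda>0$, and so $G_\sigma(\mcC)=\lambda\FPdim(Y)>0$.

If $\mcC$ is pseudo-unitary with its positive spherical structure, then $\FPdim X=|X|=d_X$ and $\vartheta_X=\theta_X$.
So $G_\sigma(\mcC)=\sum_Xd_X^2\theta_X^n$, where $\sigma$ acts on the twists by the $n$-th power.
Its phase is by definition the $n$-th central charge of~\cite{NSW}, and every $n$ prime to the order of $\theta$ occurs.

Finally, if $(\mcC,\theta)$ is a MFC, then $G_1(\mcC)=\sum_Xd_X\theta_X\,\varphi_{X_\FP}(X)$.
So~\eqref{eq:gamma_xi} follows from~\eqref{eq:STS}.
\end{proof}

\begin{example}
\label{eg:YL}
The Yang--Lee MFC has simple objects $\one$ and $X=X_\FP$.
Here $\FPdim X=\phi=(1+\sqrt5)/2$, $d_X=-\phi^{-1}$ and $\theta_X=e^{-2\pi i/5}$.
Thus $G_1=1-e^{-2\pi i/5}$ and $\gamma_1=e^{3\pi i/10}$, whereas $\xi=e^{-\pi i/10}$.
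\end{example}

\section{Lagrangian algebras with trivial twist}
\label{sec:lagrangian}
The aim of this section is the converse of Corollary~\ref{cor:necessary}:

\begin{thm}
\label{thm:lagrangian}
Let $\mcC$ be a non-degenerate braided fusion category that has a Lagrangian algebra, and let $\theta$ be a twist on $\mcC$.
\begin{enumerate}[i)]
\item
$\xi(\mcC,\theta)$ is a root of unity.
If $\theta$ is ribbon, then $\xi(\mcC,\theta)^4=1$.
\item
There is a Lagrangian algebra $L'\in\mcC$ with $\theta_{L'}=\id_{L'}$ if and only if $\xi(\mcC,\theta)=1$.
\end{enumerate}
\end{thm}

The proof has three steps:
\begin{enumerate}[(1)]
\item condensing an algebra with trivial twist preserves the central charge;
\item the subalgebra of a Lagrangian algebra fixed by $\theta$ is such an algebra, and its condensation is pointed;
\item the theorem holds for this pointed category, and the conclusion transfers to $\mcC$.
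\end{enumerate}

\subsubsection*{Step (1)}
Let $B\in\mcC$ be connected \'etale with $\theta_B=\id_B$, and let $M$ be a local module with action $\rho\colon M\otimes B\to M$.
Then
\[
\theta_M\circ\rho=\rho\circ\theta_{M\otimes B}
=\rho\circ c_{B,M}\circ c_{M,B}\circ(\theta_M\otimes\theta_B)
=\rho\circ(\theta_M\otimes\id_B) \, .
\]
So $\theta_M$ is a module morphism.
The tensor product and the braiding of $\mcC_B^\circ$ are induced by those of $\mcC$, hence these morphisms form a twist $\theta^\circ$ on $\mcC_B^\circ$.
For simple $M$, the scalar $\theta^\circ_M$ equals $\theta_X$ for every simple summand $X$ of $M$ in $\mcC$.
By the description of duals in~\ref{E:semisimple}, $\theta^\circ$ is ribbon if $\theta$ is.

The next lemma extends \cite[Thm.\,4.5]{KO} from ribbon twists to all twists.

\begin{lem}
\label{lem:condense}
$\xi(\mcC_B^\circ,\theta^\circ)=\xi(\mcC,\theta)$.
\end{lem}

\begin{proof}
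Equip $\mcC\boxtimes(\mcC_B^\circ)^\rev$ with the twist $\theta\boxtimes(\theta^\circ)^\rev$.
Let $X\boxtimes M$ be a simple summand of the Lagrangian algebra in~\ref{E:wall}.
Then $X$ is a summand of $M^*$, so the twist $\theta_X(\theta^\circ_{M^*})^{-1}$ of $X\boxtimes M$ is $1$.
Corollary~\ref{cor:necessary} gives
\[
\xi(\mcC,\theta)\cdot\overline{\xi(\mcC_B^\circ,\theta^\circ)}=1 \, .
\]
The case $B=\one$ shows that $|\xi(\mcC,\theta)|=1$, and the claim follows.
\end{proof}

\subsubsection*{Step (2)}
Fix a Lagrangian algebra $L\in\mcC$ with multiplication $\mu$.
As $L$ is commutative, $\theta_L\circ\mu=\mu\circ(\theta_L\otimes\theta_L)$.
So $\theta_L$ is an algebra automorphism, which has finite order by Lemma~\ref{lem:t}.
Its eigenobjects define a grading of the algebra,
\[
L=\bigoplus_{\zeta\in\opC^\times}L_\zeta \, ,\qquad B:=L_1 \, .
\]

\begin{lem}
\label{lem:fixed}
$B$ is a connected \'etale algebra with $\theta_B=\id_B$.
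\end{lem}

\begin{proof}
Only separability needs proof.
The finite group $\Gamma=\langle\theta_L\rangle$ acts on the semisimple $\mcC$-module category $\mcC_L$.
The category $\mcM$ of $\Gamma$-equivariant $L$-modules is again a semisimple $\mcC$-module category, and $L$ is one of its objects.
For $X\in\mcC$ one has
\[
\Hom_\mcM(X\otimes L,L)\cong\Hom_\mcC(X,L)^\Gamma=\Hom_\mcC(X,B) \, .
\]
So $B$ is the internal endomorphism algebra of $L\in\mcM$.
By Ostrik's theorem \cite[Thm.\,1]{Os1}, $\mcC_B$ is equivalent to the module subcategory of $\mcM$ generated by $L$.
It is therefore semisimple, and $B$ is separable by~\ref{E:semisimple}.
\end{proof}

\begin{lem}
\label{lem:pointed}
There is a braided equivalence $\mcC_B^\circ\simeq\mcZ(\Vect_{\opZ/n}^\alpha)$ for some $n\geq1$ and some $3$-cocycle $\alpha$.
In particular, $\mcC_B^\circ$ is pointed.
\end{lem}

\begin{proof}
We work in $\mcD:=\mcC_B^\circ$.
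By~\ref{E:local}, $L$ is a Lagrangian algebra in $\mcD$.
It is still graded by the $L_\zeta$, and now $L_1=\one_\mcD$.

Suppose that $M:=L_\zeta\neq0$, and put $M':=L_{\zeta^{-1}}$.
The image of $M\otimes L\to L$ is a non-zero submodule of $L$, so it is all of $L$ by~\ref{E:semisimple}.
In degree $1$ this says that the multiplication $p\colon M\otimes M'\to\one$ is surjective.
Let $s$ be a section of $p$, and let $p'\colon M'\otimes M\to\one$ be the other multiplication.
By associativity,
\[
\id_{M\otimes M'}\otimes\, p=\id_M\otimes\, p'\otimes\id_{M'}=p\otimes\id_{M\otimes M'} \, .
\]
Precomposing with $\id_{M\otimes M'}\otimes\, s$ gives $\id_{M\otimes M'}=s\circ p$.
So $p$ is an isomorphism and $L_\zeta$ is invertible.

If $L_\zeta$ and $L_\eta$ are non-zero, so is the multiplication $L_\zeta\otimes L_\eta\to L_{\zeta\eta}$, as one sees by multiplying further with $L_{\zeta^{-1}}$.
It is then an isomorphism.
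Hence $\{\zeta\mid L_\zeta\neq0\}$ is a finite subgroup of $\opC^\times$, and so is cyclic, say of order $n$.
The $n$ non-zero objects $L_\zeta$ are pairwise non-isomorphic because their twists differ.

By~\ref{E:Lagrangian} we may write $\mcD=\mcZ(\mcP)$ and $L=I(\one)$, for a fusion category $\mcP$ with $\FPdim\mcP=n$.
Each non-zero $L_\zeta$ is an invertible summand of $I(\one)$, so its underlying object is $\one_\mcP$.
A half-braiding on $\one_\mcP$ is a tensor automorphism of the identity functor of $\mcP$.
We thus have a cyclic group of $n$ such automorphisms, i.e.\ a faithful $\opZ/n$-grading of $\mcP$.
Since $\FPdim\mcP=n$, each component has just one simple object, which is invertible.
So $\mcP\simeq\Vect_{\opZ/n}^\alpha$.

As $H^2(\opZ/n,\opC^\times)=0$, each simple object of $\mcP$ carries $n$ half-braidings.
These $n^2$ invertible objects exhaust $\FPdim\mcD=n^2$.
\end{proof}

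\subsubsection*{Step (3)}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
Let $H$ be the abelian group of simple objects of $\mcC_B^\circ$, written additively.
It carries the quadratic form $q(x)=c_{x,x}$, whose bicharacter $b(x,y)=q(x+y)\,q(x)^{-1}q(y)^{-1}$ is non-degenerate.
The objects $L_\zeta$ form a Lagrangian subgroup $\Lambda_0$, i.e.\ $q|_{\Lambda_0}=1$ and $\Lambda_0^\perp=\Lambda_0$.
Summing over the cosets of $\Lambda_0$ gives $\sum_xq(x)=|\Lambda_0|=\sqrt{|H|}$.

Both $q$ and $\theta^\circ$ are twists, so their quotient is a character of $H$.
Hence there is $a\in H$ with
\[
\theta^\circ_x=q(x)\,b(x,a)=q(x+a)\,q(a)^{-1}\qquad\text{for all }x\in H \, .
\]
Summing over $x$ and using Lemma~\ref{lem:condense}, we find
\begin{equation}
\label{eq:xi_q}
\xi(\mcC,\theta)=q(a)^{-1} \, .
\end{equation}

i) The right-hand side of~\eqref{eq:xi_q} is a root of unity.
If $\theta$ is ribbon, then $\theta^\circ_{-x}=\theta^\circ_x$ for all $x$, which forces $2a=0$.
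So $q(a)^4=q(2a)=1$.

ii) One implication is Corollary~\ref{cor:necessary}.
For the other, assume $\xi(\mcC,\theta)=1$.
Then $q(a)=1$, so $q$ is trivial on $\langle a\rangle$ and $\langle a\rangle\subseteq a^\perp$.
Put
\[
\Lambda:=\langle a\rangle+(\Lambda_0\cap a^\perp) \, .
\]
The two summands are isotropic and orthogonal to each other, so $q|_\Lambda=1$.
Moreover $\Lambda^\perp=a^\perp\cap(\Lambda_0+\langle a\rangle)=\Lambda$.
Thus $\Lambda$ is a Lagrangian subgroup, and $L':=\bigoplus_{x\in\Lambda}x$ is a Lagrangian algebra in $\mcC_B^\circ$.
Since $\Lambda\subseteq a^\perp$, one has $\theta^\circ_x=1$ for all $x\in\Lambda$.
By~\ref{E:local}, $L'$ is also a Lagrangian algebra in $\mcC$, and $\theta_{L'}=\id_{L'}$ by the definition of $\theta^\circ$.
\end{proof}

\section{Morita and Witt equivalence}
\label{sec:consequences}

\subsection{Pivotal and spherical Morita classes}
\label{subsec:Morita}

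\begin{proof}[Proof of Theorem~\ref{thm:intro_Morita}]
Suppose that $\mcF$ is Morita equivalent to a pivotal (resp.\ spherical) category $\mcF'$.
The induced structure on $\mcZ(\mcF)\simeq\mcZ(\mcF')$ is pivotal (resp.\ spherical).
It has central charge $1$ by Proposition~\ref{prp:descent} and Corollary~\ref{cor:necessary}.

Conversely, let $j=u\circ\theta$ be a pivotal structure of central charge $1$ on $\mcZ(\mcF)$.
Theorem~\ref{thm:lagrangian} provides a Lagrangian algebra $L'$ with $\theta_{L'}=\id$.
By~\ref{E:Lagrangian} there is a braided equivalence $\mcZ(\mcF)\simeq\mcZ(\mcF')$ taking $L'$ to the canonical Lagrangian algebra of a fusion category $\mcF'$.
Then $\mcF'$ is Morita equivalent to $\mcF$.
By Proposition~\ref{prp:descent}, $j$ is induced by a pivotal structure on $\mcF'$, which is spherical if $j$ is.
\end{proof}

\begin{cor}
\label{cor:modular_data}
Suppose that $\mcZ(\mcF)$ has a ribbon twist $\theta$, with central charge $\xi$.
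\begin{enumerate}[i)]
\item
$\mcF$ is Morita equivalent to a pivotal category if and only if $\theta_g=\xi$ for some invertible object $g\in\mcZ(\mcF)$.
\item
$\mcF$ is Morita equivalent to a spherical category if and only if there is such a $g$ with $g^{\otimes2}\cong\one$.
\end{enumerate}
\end{cor}

\begin{proof}
By Section~\ref{subsec:twists}, the twists of $\mcZ(\mcF)$ are $\theta^g_X=\theta_X\,\varphi_g(X)/d_X$ for invertible $g$.
The twist $\theta^g$ is ribbon if and only if $g^{\otimes2}\cong\one$.
By~\eqref{eq:STS} its central charge is $\theta_g^{-1}\xi$.
Now apply Theorem~\ref{thm:intro_Morita}.
\end{proof}

Let $\mcP=\Vect_{\opZ/2}^\alpha$, where $\alpha$ is the non-trivial $3$-cocycle.
Its centre is pointed with group $(\opZ/2)^2$, on which $q$ takes the values $1,i,-i,1$.

\begin{cor}
\label{cor:powers}
For a fusion category $\mcF$ the following are equivalent:
\begin{enumerate}[i)]
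\item $\mcZ(\mcF)$ has a spherical structure;
\item $\mcF^{\boxtimes4}$ is Morita equivalent to a spherical category;
\item $\mcF\boxtimes\mcP\boxtimes\mcP$ is Morita equivalent to a spherical category.
\end{enumerate}
Similarly, $\mcZ(\mcF)$ has a pivotal structure if and only if $\mcF^{\boxtimes k}$ is Morita equivalent to a pivotal category for some $k\geq1$.
\end{cor}

\begin{proof}
Each of ii), iii) implies i), because a spherical structure restricts to a Deligne factor.
Assume i), and let $\xi$ be the central charge of the given structure.
By Theorem~\ref{thm:lagrangian}\,i) one has $\xi^4=1$, so ii) follows from Theorem~\ref{thm:intro_Morita}.
In $\mcZ(\mcP\boxtimes\mcP)$ all simple objects have order at most $2$, and the ribbon twist $q$ takes every fourth root of unity as a value.
So iii) follows from Corollary~\ref{cor:modular_data}.
The last claim is proved in the same way, with $k$ the order of the root of unity $\xi$.
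\end{proof}

\begin{example}
Let $\mcF_0$ be the non-pivotal fusion category of rank $48$ in~\cite{LZ}.
Its centre has a unique pivotal structure, which is spherical and has central charge $-1$ \cite[Rem.\,2.2]{LWZ}.
By Theorem~\ref{thm:intro_Morita}, $\mcF_0\boxtimes\mcF_0$ is Morita equivalent to a spherical category.
So is $\mcF_0\boxtimes\Vect_{\opZ/2}$, by Corollary~\ref{cor:modular_data} applied to the object of twist $-1$ in $\mcZ(\Vect_{\opZ/2})$.
Neither of them is pivotal, as both contain $\mcF_0$.
\end{example}

\begin{rem}
A braided fusion category embeds in its centre.
Hence, by Corollary~\ref{cor:powers}, all braided fusion categories have spherical structures if and only if $\mcF^{\boxtimes4}$ is Morita equivalent to a spherical category for every fusion category $\mcF$.
We do not know whether the exponent $4$ in Corollary~\ref{cor:powers}\,ii) can always be lowered to $2$ by choosing another spherical structure on the centre.
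\end{rem}

\subsection{The ribbon Witt group}
\label{subsec:Witt}

\begin{proof}[Proof of Theorem~\ref{thm:intro_Witt}]
Let $\mcC$, $\mcD$ be MFCs with central charges $\xi_\mcC$, $\xi_\mcD$.
Then $\mcC\boxtimes\mcD^\rev$ has central charge $\xi_\mcC/\xi_\mcD$.
By~\ref{E:Lagrangian} and Proposition~\ref{prp:descent}, it is ribbon equivalent to the centre of a spherical category if and only if it has a Lagrangian algebra with trivial twist.
By~\ref{E:Witt} and Theorem~\ref{thm:lagrangian}\,ii), this happens if and only if $[\mcC]=[\mcD]$ in $\mcW$ and $\xi_\mcC=\xi_\mcD$.

So $\mcC\mapsto([\mcC],\xi_\mcC)$ identifies the set of ribbon Witt classes with a subgroup $\mcW_{\mathrm{rib}}\subseteq\mcW\times\mu_\infty$.
By Theorem~\ref{thm:lagrangian}\,i), the kernel of its projection to $\mcW$ consists of fourth roots of unity.
All four occur.
Indeed, take $a\in\mcZ(\mcP)$ with $q(a)=-i$.
The twist $x\mapsto q(x)\,b(x,a)$ on $\mcZ(\mcP)$ is ribbon and has the values $1,i,i,-1$, so its central charge is $i$.
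\end{proof}

\begin{cor}
The numbers $\xi^4$ and $\theta_{X_\FP}^4$ depend only on the Witt class of a MFC.
Two Witt equivalent MFCs are ribbon Witt equivalent if and only if their objects $X_\FP$ have the same twist.
\end{cor}

\begin{proof}
The claim on $\xi^4$ is part of Theorem~\ref{thm:intro_Witt}.
The others follow from that theorem and~\eqref{eq:gamma_xi}, since $\gamma_1$ is a Witt invariant.
\end{proof}

A pseudo-unitary MFC with its positive spherical structure has $X_\FP=\one$.
So a MFC with $\theta_{X_\FP}^4\neq1$, such as the one in Example~\ref{eg:YL}, is not Witt equivalent to any pseudo-unitary category.

\begin{thebibliography}{DMNO} \small

\bibitem[BW]{BW}
J.~W.~Barrett, B.~W.~Westbury,
\textit{Invariants of piecewise-linear 3-manifolds},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{348} (1996) 3997--4022.

\bibitem[DGNO]{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{On braided fusion categories I},
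Selecta Math.\ \textbf{16} (2010) 1--119.

\bibitem[DMNO]{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik,
\textit{The Witt group of non-degenerate braided fusion categories},
J.\ Reine Angew.\ Math.\ \textbf{677} (2013) 135--177.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\textit{Tensor categories},
Math.\ Surveys Monogr.\ \textbf{205}, AMS, 2015.

\bibitem[ENO1]{ENO1}
P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{On fusion categories},
Ann.\ of Math.\ \textbf{162} (2005) 581--642.

\bibitem[ENO2]{ENO2}
P.~Etingof, D.~Nikshych, V.~Ostrik,
\textit{Weakly group-theoretical and solvable fusion categories},
Adv.\ Math.\ \textbf{226} (2011) 176--205.

\bibitem[KO]{KO}
A.~Kirillov, V.~Ostrik,
\textit{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories},
Adv.\ Math.\ \textbf{171} (2002) 183--227.

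\bibitem[LR]{LR}
E.~Li, Y.~Ruan,
\textit{Property F and weak integrality of braided fusion categories},
arXiv:2611.06505.

\bibitem[LWZ]{LWZ}
H.~Lin, Y.~Wang, H.~Zheng,
\textit{Pivotal and spherical structures on fusion categories},
arXiv:2612.20813.

\bibitem[LZ]{LZ}
H.~Lin, H.~Zheng,
\textit{Fusion categories without pivotal structures},
arXiv:2612.20629.

\bibitem[M\"u]{Mu}
M.~M\"uger,
\textit{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors},
J.\ Pure Appl.\ Algebra \textbf{180} (2003) 159--219.

\bibitem[NRWZ]{NRWZ}
S.-H.~Ng, E.~C.~Rowell, Y.~Wang, Q.~Zhang,
\textit{Higher central charges and Witt groups},
Adv.\ Math.\ \textbf{404} (2022) 108388.

\bibitem[NS]{NS}
S.-H.~Ng, P.~Schauenburg,
\textit{Frobenius--Schur indicators and exponents of spherical categories},
Adv.\ Math.\ \textbf{211} (2007) 34--71.

\bibitem[NSW]{NSW}
S.-H.~Ng, A.~Schopieray, Y.~Wang,
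\textit{Higher Gauss sums of modular categories},
Selecta Math.\ \textbf{25} (2019) 53.

\bibitem[Os1]{Os1}
V.~Ostrik,
\textit{Module categories, weak Hopf algebras and modular invariants},
Transform.\ Groups \textbf{8} (2003) 177--206.

\bibitem[Os2]{Os2}
V.~Ostrik,
\textit{Pivotal fusion categories of rank 3},
Mosc.\ Math.\ J.\ \textbf{15} (2015) 373--396.

\bibitem[Sc]{Sc}
P.~Schauenburg,
\textit{The monoidal center construction and bimodules},
J.\ Pure Appl.\ Algebra \textbf{158} (2001) 325--346.

\end{thebibliography}
\end{document}
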